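\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\gp}{\gamma_+}
\newcommand{\seff}{\sigma_{\rm eff}}
\newcommand{\ssh}{\sigma_{\rm sh}}

\begin{document}
\title{All-order mini-jet distributions in central\\
scalar-boson hadroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Showers that are not ordered in transverse momentum can imitate multi-parton
interactions in Higgs boson events. We compute this effect to all orders at
leading high-energy logarithmic accuracy, for any number of mini-jets, at
fixed boson transverse momentum $p$ and jet threshold $E$. For $E\ll p$ the
shower gives an isotropic Poisson component growing as $\ln(p^2/E^2)$, while
all its connected correlations stay finite. For $p\to0$ its jet
distributions coincide with those of a second scattering, with an effective
cross section fixed by the boson spectrum.
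\end{abstract}

\section{Introduction}

Mini-jets accompanying a heavy boson at the LHC come both from the
initial-state shower and from multi-parton interactions (MPI). A measurement
of either source requires control of the other.

Deak, Grebenyuk, Hautmann, Jung and Kutak~\cite{deak} compared the two in
simulations of $gg\to H$, counting mini-jets in azimuthal regions around the
boson. For a 15~GeV threshold a k$_\perp$-shower without MPI gave about as
much activity as a collinear shower with MPI, or more. For a 5~GeV threshold
it gave less. The Higgs underlying event was simulated further
in~\cite{cipriano}. For Drell-Yan production, Andersen et
al.~\cite{andersen} showed that a tight cut on the boson transverse momentum
selects MPI with high purity, leaving a single-scattering remainder that
must be subtracted.

Several parts of the problem have been treated to all orders. Ewerz and
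Webber~\cite{ew} obtained the mini-jet multiplicity in Higgs production,
integrated over the boson transverse momentum and over jet directions. Forte
and Muselli~\cite{fm} resummed the boson spectrum without resolving jets.
Resummed Higgs-jet correlations are known when the boson and the jet are at
the two ends of the ladder~\cite{hjet}, and more general configurations have
been computed numerically~\cite{hej}. Kim and Pivovarov~\cite{kp} gave rules
for inclusive multi-jet production in the conformal basis, without a boson
(see also~\cite{multi}). Del Duca et al.~\cite{dkosz} noted that the
tree-level high-energy amplitudes for $H+2$ jets become proportional to
dijet amplitudes when the boson is soft.

In this article we solve for the observable of~\cite{deak} itself. We
compute the central boson vertex for arbitrary conformal spins and combine
it with the jet insertion of~\cite{kp}. This gives all multi-jet
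correlations at fixed boson momentum in closed form, Eq.~(\ref{master}), and
the multiplicity in each region for any threshold,
Eqs.~(\ref{nm}) and (\ref{regions}). We then show that the shower differs
qualitatively from MPI at low threshold, Eqs.~(\ref{n0}) and
(\ref{poisson}), and reproduces a second scattering at small boson momentum,
Eq.~(\ref{zero}). To our knowledge these results are new. They are exact for
the leading-logarithmic cascade with fixed coupling and a heavy top quark.
They are not a numerical prediction for the LHC.

Sec.~2 defines the cascade and solves for its jet correlations. Sec.~3
applies the solution to mini-jet counts and compares them with MPI. Sec.~4
discusses limitations and extensions.

\section{Non-ordered showers and jet correlations}

We take two standard results as input. First, the unintegrated gluon density
$F(q)$, normalized as $xg=\int d^2q\,F$, evolves in rapidity
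by~\cite{bfkl}
\begin{equation}
\partial_yF=\ab KF,\qquad
KF(q)=\int\frac{d^2k}{\pi k^2}\left[F(q+k)-\theta(q^2-k^2)F(q)\right],
\label{bfkl}
\end{equation}
where $\ab=N_c\alpha_s/\pi$ and all momenta are transverse. The first term
describes the emission of a gluon of momentum $k$, with no ordering
condition. For $0<{\rm Re}\,\gamma<1$ the function
$(q^2)^{\gamma-1}e^{im\phi_q}$ is an eigenfunction of $K$ with eigenvalue
\begin{equation}
\chi_m(\gamma)=2\psi(1)-\psi(\gamma+|m|/2)-\psi(1-\gamma+|m|/2).
\end{equation}
Second, a boson of rapidity $Y$ and transverse momentum $p$ is produced with
cross section $d\sigma_H/dYd^2p=\sigma_0W[F_1,F_2]$,
where~\cite{hautmann,dkosz}
\begin{equation}
W[A_1,A_2]=\int d^2q\,A_1(q)A_2(p-q)\,V,\qquad
V=1+\cos2(\phi_q-\phi_{p-q}).
\label{W}
\end{equation}
Here $\sigma_0=\pi g_H^2/64$, and $g_H$ is the effective $ggH$ coupling. The
on-shell approximation is $V=1$. As in~\cite{ew}, each gluon with $|k|>E$
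counts as one mini-jet. The relation of this cascade to the angular-ordered
one is discussed in~\cite{salam}.

To tag jets, multiply every real emission by $1+w(k)$, with a weight that
may depend on rapidity, and expand in $w$. Each power inserts the operator
\begin{equation}
R_wF(q)=\ab\int\frac{d^2k}{\pi k^2}\,w(k)F(q+k).
\end{equation}
Let $F_j^{(\Delta)}$ be the density at rapidity distance $\Delta$ from the
boson, on the side of hadron $j$. For jets at
$\Delta_1>\dots>\Delta_n$ on that side, $F_j$ is replaced in
Eq.~(\ref{W}) by
\begin{equation}
A_j=e^{\ab\Delta_nK}R_{w_n}\cdots
e^{\ab(\Delta_1-\Delta_2)K}R_{w_1}F_j^{(\Delta_1)}.
\label{A}
\end{equation}
The ratio $C=W[A_1,A_2]/W[F_1,F_2]$ is the event average of
$\prod_iw_i(k_i)$, summed over distinct jets, per unit rapidity of each jet.

\paragraph{The vertices.} Define
\begin{equation}
G_m(\gamma)=\frac{\Gamma(\gamma+m/2)}{\Gamma(1-\gamma+m/2)}
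=(-1)^mG_{-m}(\gamma),\qquad
f_{\gamma,m}(q)=\frac{(q^2)^{\gamma-1}e^{im\phi_q}}{G_m(\gamma)} .
\end{equation}
The Mellin transform of the Bessel function $J_m$ gives
\[
\int\frac{d^2q}{\pi}\,e^{ib\cdot q}f_{\gamma,m}(q)
=(4/b^2)^\gamma\,(ie^{i\phi_b})^m .
\]
Multiplying two such transforms, we have
\begin{equation}
\int\frac{d^2q}{\pi}\,f_{\alpha,m}(q)f_{\beta,n}(p-q)
=f_{\alpha+\beta,m+n}(p).
\label{chain}
\end{equation}
The integral converges absolutely when $\alpha$, $\beta$ and
$1-\alpha-\beta$ have positive real parts. For
$w=(k^2)^\lambda e^{im\phi_k}$, the substitution $k\to-k$ and
Eq.~(\ref{chain}) give the insertion rule of~\cite{kp} in the form
\begin{equation}
R_wf_{\gamma,n}=\ab(-1)^mG_m(\lambda)\,f_{\gamma+\lambda,n+m}.
\label{tag}
\end{equation}

For the boson vertex, $\Gamma(z+1)=z\Gamma(z)$ implies
\[
e^{\pm2i\phi_q}f_{\gamma,m}=\rho_{\pm m}(\gamma)f_{\gamma,m\pm2},\qquad
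\rho_m(\gamma)=\frac{\gamma+m/2}{1-\gamma+m/2},
\]
where $\rho_{-1}\equiv-1$. Writing the cosine in $V$ as two exponentials and
applying Eq.~(\ref{chain}) to each term, we find
\begin{align}
W[f_{\alpha,m},f_{\beta,n}]&=\pi\,v_{mn}(\alpha,\beta)\,
f_{\alpha+\beta,m+n}(p),\label{vertex}\\
v_{mn}(\alpha,\beta)&=1+\tfrac12\left[\rho_m(\alpha)\rho_{-n}(\beta)
+\rho_{-m}(\alpha)\rho_n(\beta)\right].\nonumber
\end{align}

\paragraph{The correlations.} Consider the leading-twist densities
\begin{equation}
F_j^{(\Delta)}\propto e^{-\ab\Delta\chi_0(\gamma_j)}f_{\gamma_j,0},\qquad
0<\gamma_j<\tfrac12,\qquad \gp\equiv\gamma_1+\gamma_2,
\label{input}
\end{equation}
for which $xg\propto x^{-\ab\chi_0(\gamma_j)}$. Other isotropic densities
are treated by Mellin superposition, separately in the numerator and
denominator of $C$.

Tag $r$ jets with weights $w_i=(k^2/p^2)^{\lambda_i}e^{im_i\phi}$, where
$\phi$ is measured from the boson direction. Let $\Lambda_j(z)$ and $M_j(z)$
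be the sums of $\lambda_i$ and $m_i$ over the jets on side $j$ with
$\Delta_i>z$. Write $\Lambda_j,M_j$ for their values at $z=0$, and put
$\Lambda=\Lambda_1+\Lambda_2$ and $M=M_1+M_2$. Then, for
${\rm Re}\,\lambda_i>0$ and ${\rm Re}\,\Lambda<1-\gp$,
\begin{equation}
\begin{split}
C&=U\prod_{i=1}^r\ab(-1)^{m_i}G_{m_i}(\lambda_i),\\
U&=\frac{G_0(\gp)}{G_M(\gp+\Lambda)}\,
\frac{v_{M_1M_2}(\gamma_1+\Lambda_1,\gamma_2+\Lambda_2)}
{v_{00}(\gamma_1,\gamma_2)}\\
&\quad\times\exp\Big\{\ab\sum_{j=1,2}\int_0^\infty dz
\left[\chi_{M_j(z)}\big(\gamma_j+\Lambda_j(z)\big)
-\chi_0(\gamma_j)\right]\Big\}.
\end{split}
\label{master}
\end{equation}
To prove this, read Eq.~(\ref{A}) from right to left. By Eq.~(\ref{tag}),
each tag supplies one factor of the product and shifts the indices of $f$.
At distance $z$ the state is thus a multiple of the eigenfunction
$f_{\gamma_j+\Lambda_j(z),M_j(z)}$, whose evolution gives the exponential.
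Eq.~(\ref{vertex}) supplies the two ratios. The conditions on $\lambda_i$
keep the real part of every exponent in $(0,1)$, so all convolutions
converge absolutely.

We can check Eq.~(\ref{master}) against momentum conservation. Take
$\gp<1/2$ and one jet on side 1, with $\lambda=1/2$ and $m=1$. Then
\begin{gather*}
G_1(\tfrac12)=1,\qquad G_1(\gp+\tfrac12)=\gp G_0(\gp),\\
v_{10}(\gamma_1+\tfrac12,\gamma_2)=v_{00}(\gamma_1,\gamma_2),\qquad
\chi_1(\gamma_1+\tfrac12)=\chi_0(\gamma_1)-1/\gamma_1 .
\end{gather*}
The recoil is therefore distributed exponentially in rapidity, to all
orders:
\begin{equation}
\frac{d}{d\Delta}\Big\langle\sum|k|\cos\phi\Big\rangle
=-|p|\,\frac{\ab}{\gp}\,e^{-\ab\Delta/\gamma_1}.
\end{equation}
Its integral is $-|p|\gamma_1/\gp$. Adding side 2 gives $-|p|$, as required.
With no tagged jet, Eq.~(\ref{vertex}) reduces to the form of the spectrum
in~\cite{fm}.

We shall need one estimate. By Stirling's formula, on a vertical line free
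of poles and zeros,
\begin{equation}
|G_m(c+i\nu)|\asymp(1+|m|+|\nu|)^{2c-1}
\label{stirling}
\end{equation}
uniformly in $m$ and $\nu$. Also, $v_{mn}$ is bounded and
${\rm Re}\,\chi_m$ is bounded above when the real parts of their arguments
stay in a compact subset of $(0,1)$.

\section{Mini-jets in central scalar boson production}

Let $L=\ln(p^2/E^2)$. Write the mean number of mini-jets per unit rapidity,
at distance $\Delta$ on side 1, as
\[
\frac{dn}{d\phi}=\frac1{2\pi}\Big(n_0+2\sum_{m\ge1}n_m\cos m\phi\Big).
\]
Side 2 follows from $\gamma_1\leftrightarrow\gamma_2$. Inserting
$\theta(k^2-E^2)=\int d\lambda\,(k^2/E^2)^\lambda/(2\pi i\lambda)$ and using
Eq.~(\ref{master}), we obtain for every threshold
\begin{equation}
n_m=\ab(-1)^m\!\int\!\frac{d\lambda\,e^{\lambda L}}{2\pi i\lambda}\,
\frac{G_m(\lambda)G_0(\gp)}{G_m(\gp+\lambda)}\,
\frac{v_m(\gamma_1+\lambda)}{v_0(\gamma_1)}\,
e^{\ab\Delta[\chi_m(\gamma_1+\lambda)-\chi_0(\gamma_1)]}.
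\label{nm}
\end{equation}
The contour is vertical, with $0<{\rm Re}\,\lambda<1-\gp$, and
\[
v_m(\gamma)\equiv v_{m0}(\gamma,\gamma_2)
=1+\frac{\gamma_2}{1-\gamma_2}\,
\frac{\gamma(1-\gamma)-m^2/4}{(1-\gamma)^2-m^2/4}.
\]
The toward region is $|\phi|<\pi/3$, the away region is $|\phi|>2\pi/3$, and
the two remaining wedges form the transverse region. Their multiplicities
are
\begin{equation}
\begin{split}
n_{\rm toward/away}&=\frac{n_0}3+\frac2\pi\sum_{m\ge1}(\pm1)^m\,
\frac{n_m}m\sin\frac{m\pi}3,\\
n_{\rm trans}&=n_0-n_{\rm toward}-n_{\rm away}.
\end{split}
\label{regions}
\end{equation}
By Eq.~(\ref{stirling}), the integrand in Eq.~(\ref{nm}) is bounded by a
constant times
$|e^{\lambda L}/\lambda|\,(1+m+|{\rm Im}\,\lambda|)^{-2\gp}$. The integrals
and the sums in Eq.~(\ref{regions}) thus converge absolutely. The same bound
justifies the contour shifts below and controls their remainders in each
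region.

\paragraph{Low threshold.} Move the contour to ${\rm Re}\,\lambda=-\kappa$,
with $0<\kappa<\gamma_1$. The only singularity crossed is $\lambda=0$. For
$m=0$ it is a double pole, since
$\lambda G_0(\lambda)=1+2\psi(1)\lambda+\dots$. For $m\ge1$ it is a simple
pole, and $G_m(0)=2/m$. At fixed $\Delta$, up to $O(e^{-\kappa L})$,
\begin{align}
n_0&=\ab\Big[L+\chi_0(\gp)+\frac{v_0'(\gamma_1)}{v_0(\gamma_1)}
+\ab\Delta\,\chi_0'(\gamma_1)\Big],\label{n0}\\
n_m&=\ab\,\frac{2(-1)^m}{m}\,\frac{G_0(\gp)}{G_m(\gp)}\,
\frac{v_m(\gamma_1)}{v_0(\gamma_1)}\,
e^{-\ab\Delta[\chi_0(\gamma_1)-\chi_m(\gamma_1)]}.\label{nmlow}
\end{align}
Each of the three regions receives $\ab L/3$, independently of the gluon
densities, plus a constant.

As a further check, integrate Eq.~(\ref{nm}) for $m=0$ over all $\Delta$,
at small ${\rm Re}\,\lambda>0$, before moving the contour. The pole becomes
triple and the leading term is $-L^2/(2\chi_0'(\gamma_1))$. This agrees with
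the double logarithm in Eq.~(3.6) of~\cite{ew}, with $|p|$ as the hard
scale.

An example shows the effect of the off-shell vertex. For
$\gamma_1=\gamma_2=1/4$ and $\ab\Delta\to0$, Eqs.~(\ref{n0}) and
(\ref{nmlow}) give
\[
\frac{n_0}{\ab}=L+4\ln2+\frac8{15},\qquad
\frac{2n_m}{\ab}=(-1)^m\Big[\frac4m+\frac45\Big(\frac1{2m-3}
+\frac1{2m+3}\Big)\Big].
\]
The series for the logarithm and the inverse hyperbolic tangent sum these to
\begin{equation}
\frac{2\pi}{\ab}\frac{dn}{d\phi}=L-4\ln\cos\frac\phi2
+\frac4{15}+\frac85\cos\phi
-\frac45\sin\frac{3\phi}2\,{\rm artanh}\Big(\sin\frac\phi2\Big).
\end{equation}
With $V=1$ only the first two terms remain, and the density is smallest
along the boson. With the full vertex the constant is $28/15$ at $\phi=0$
and about $1.15$ at $\phi=\pi/2$. The off-shell vertex thus enhances the
toward side. An enhancement there was also seen in the full k$_\perp$-shower
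of~\cite{deak}.

\paragraph{Fluctuations.} Let $S_1,\dots,S_r$ be bounded rectangles in
rapidity and azimuth, with areas $|S_i|$. Let ${\cal M}$ be the factorial
moment, that is, the mean number of $r$-tuples of distinct mini-jets with
the $i$-th in $S_i$. For any $\epsilon>0$ with
$r\epsilon<\min(\gamma_1,\gamma_2,1-\gp)$, we have as $L\to\infty$
\begin{equation}
{\cal M}=\sum_{I\subset\{1,\dots,r\}}
{\cal M}^0(\{S_i\}_{i\notin I})\prod_{i\in I}\frac{\ab L|S_i|}{2\pi}
+O(L^{r-1}e^{-\epsilon L}),
\label{poisson}
\end{equation}
where the coefficients ${\cal M}^0$ are independent of $L$ and
${\cal M}^0(\emptyset)=1$.

To show this, expand each azimuthal indicator in a Fourier series, with
coefficients $O(1/(1+|m_i|))$, and represent each threshold as before, with
$\lambda_i=c_i+i\nu_i$ and $|c_i|=\epsilon$. Put $t_i=1+|m_i|+|\nu_i|$. We
have $1\le1+|M|+|{\rm Im}\,\Lambda|\le\prod_it_i$. By Eq.~(\ref{stirling}),
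\[
|C|\le{\rm const}\prod_it_i^{-\eta},\qquad
\eta=\min\{1-2\epsilon,\;2\gp-2(r-1)\epsilon\}>0 .
\]
All sums and integrals therefore converge absolutely. Move each contour from
$c_i=\epsilon$ to $c_i=-\epsilon$. The terms that retain an integral give
the stated remainder.

It remains to take the residue at $\lambda_1=\dots=\lambda_r=0$. A jet with
$m_i\neq0$ has a simple pole and gives no $L$. A jet with $m_i=0$ acts on
$U$ as $\ab[L+2\psi(1)+\partial_{\lambda_i}]$. By Eq.~(\ref{master}),
setting $\lambda_i=m_i=0$ in $U$ is the same as deleting jet $i$. Each
factor $\ab L$ therefore multiplies the expression for the remaining jets,
and integrates over $S_i$ to $\ab L|S_i|/2\pi$. This proves
Eq.~(\ref{poisson}).

The sum in Eq.~(\ref{poisson}) is the coefficient in a product of two
generating series for factorial moments. One is that of an isotropic Poisson
process, and the other is independent of $L$. Taking the logarithm shows
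that \emph{every factorial cumulant of order two or more has a finite limit
as $E/|p|\to0$}. In particular, the covariance of the counts $N$ and $N'$ in
the two transverse wedges stays bounded.

This also gives the multiplicities in the more and the less populated wedge.
For a rapidity window of length $D$, put $\mu=\ab DL/6$. The cumulants of
$N-N'$ are $2\mu+O(1)$ at even order and $O(1)$ at odd order. Hence
$(N-N')/\sqrt{2\mu}$ tends to a standard Gaussian together with its moments,
and
\begin{equation}
\langle N_{\rm max/min}\rangle
=\tfrac12\langle N+N'\rangle\pm\tfrac12\langle|N-N'|\rangle
=\mu\pm\sqrt{\mu/\pi}+o(\sqrt\mu).
\end{equation}

\paragraph{Small boson momentum.} For $|p|\ll E$, move the contour in
Eq.~(\ref{nm}) to ${\rm Re}\,\lambda=1-\gp+\kappa$, now with
$0<\kappa<\gamma_2$. Only $m=0$ has a singularity on the way, the pole of
$\Gamma(1-\gp-\lambda)$ at $\lambda=1-\gp$. Using
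$G_0(\gp)G_0(1-\gp)=1$ and $v_0(1-\gamma_2)=2$, we get
\begin{equation}
n_0=\frac{2\ab\,e^{\ab\Delta[\chi_0(\gamma_2)-\chi_0(\gamma_1)]}}
{(1-\gp)\,v_0(\gamma_1)}\Big(\frac{p^2}{E^2}\Big)^{1-\gp}
\Big[1+O\big((p^2/E^2)^\kappa\big)\Big].
\label{high}
\end{equation}
To the same accuracy each region contains $n_0/3$. The shower is now
isotropic and power-like in $E$, as MPI are.

This resemblance comes from an identity that holds for general gluon
densities. Consider a single gluon chain with no boson. The kernel $K$ is
symmetric, so we may cut the chain at rapidity $Y$ and evolve each half from
its own hadron. Its inclusive $r$-jet cross section is then
\begin{equation}
d\sigma_{r}=\frac{2\pi^4}{N_cC_F}\int d^2q\,A_1(q)A_2(-q),
\label{mb}
\end{equation}
with the same $A_j$ as in Eq.~(\ref{A}). The constant is fixed by the
one-jet formula~\cite{glr}, which in our normalization reads
\[
\frac{d\sigma_1}{dy\,d^2k}=\frac{2\pi^2\alpha_s}{C_Fk^2}
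\int d^2q\,F_1(q)F_2(k-q).
\]
For arbitrary square-integrable initial densities, any $r$, and any fixed
jet rapidities and momenta $k_i\ne0$, we have
\begin{equation}
\lim_{p\to0}\frac{d\sigma_{H+r\,{\rm jets}}}{dYd^2p}
=\frac{N_cC_F\,\sigma_0}{\pi^4}\,d\sigma_r .
\label{zero}
\end{equation}

For the proof, note that at fixed $k_i$ each tag is a constant times a
translation. The operator $e^{\ab\Delta K}$ is bounded on $L^2$, because the
eigenfunctions with ${\rm Re}\,\gamma=1/2$ are orthogonal and complete and
have $\chi_m\le4\ln2$. Thus $A_1,A_2\in L^2$. Since $0\le V\le2$, the
Cauchy-Schwarz inequality gives
\begin{multline*}
\Big|W[A_1,A_2]-2\int d^2q\,A_1(q)A_2(-q)\Big|\\
\le2\|A_1\|\,\|A_2(p-\cdot)-A_2(-\cdot)\|+\|(V-2)A_1\|\,\|A_2\|.
\end{multline*}
The first term vanishes as $p\to0$ by continuity of translations in $L^2$.
The second vanishes by dominated convergence, as $V\to2$ for every $q\ne0$.
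Comparison with Eq.~(\ref{mb}) gives Eq.~(\ref{zero}).

The constant in Eq.~(\ref{zero}) equals $g_H^2/16\pi^3$. This agrees with
the tree-level two-jet result: Eqs.~(4.7) and (4.8) of~\cite{dkosz} give the
ratio $g_H^2$ of squared amplitudes at $p=0$, and the boson phase space is
$dYd^2p/16\pi^3$.

\paragraph{Comparison with MPI.} In the usual model of independent
scatterings (see~\cite{diehl}), a second chain contributes the jet density
$d\sigma_r/\seff$ per boson event. Eq.~(\ref{zero}) states that as $p\to0$
the shower contributes $d\sigma_r/\ssh$, with
\begin{equation}
\ssh(p)=\frac{\pi^4}{N_cC_F\,\sigma_0}\,\frac{d\sigma_H}{dYd^2p}
\label{ssh}
\end{equation}
for every $r$. No cut on the jets can change the ratio of these two
contributions. Events whose jets are shared between chains form a separate
term, to which this statement does not apply.

The dependence on $p$ does separate the two. Let $\sigma_J$ be the one-jet
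cross section per unit rapidity above $E$. For the densities~(\ref{input}),
Eq.~(\ref{chain}) shows that the leading term of Eq.~(\ref{high}) is exactly
$\sigma_J/\ssh(p)$. For $|p|\ll E$ we therefore have
\begin{equation}
\frac{n_0^{\rm shower}+n_0^{\rm MPI}}{\sigma_J}
=\frac1\seff+\frac{1+O\big((p^2/E^2)^\kappa\big)}{\ssh(p)} .
\label{extract}
\end{equation}
The remainder to be subtracted in a Higgs version of the strategy
of~\cite{andersen} is thus fixed by the inclusive boson spectrum, with no
further parameter.

We can now follow the ratio of shower to MPI multiplicity in any of the
three regions, at fixed $p$. For $E\gg|p|$ it tends to $\seff/\ssh(p)$. For
$E\ll|p|$ it vanishes as $Le^{-(1-\gp)L}$, by Eq.~(\ref{n0}) and
$\sigma_J\propto(E^2)^{\gp-1}$. Whenever $\ssh(p)<\seff$, the shower
dominates at high threshold and MPI dominate at low threshold. This is the
trend found in~\cite{deak} between 15 and 5~GeV.

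\section{Outlook}

We have solved the non-ordered shower for the mini-jets around a central
scalar boson. At small boson momentum it reproduces a second scattering. At
low threshold it cannot do so, because its multiplicity grows only
logarithmically and its connected correlations stay finite.
Eq.~(\ref{nm}) interpolates between the two limits. The corrections to both
decay slowly when the $\gamma_j$ are small, so the full integral is needed
at moderate $|p|/E$. Independent scatterings do not contribute to $n_m$ for
$m\ge1$, so these harmonics test the shower alone.

The calculation has three limitations. First, it omits the running of the
coupling and other subleading high-energy terms, which are expected to be
sizable at the LHC. Next, it treats the logarithms of the boson mass over
$|p|$ and $E$ as being of order one. When they are large, Sudakov
emission~\cite{mxy} must be added, and we have not shown that
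Eqs.~(\ref{zero}) and (\ref{extract}) survive it. Finally, Eq.~(\ref{zero})
relies on the heavy-top scalar vertex becoming a constant at $p=0$. Vector
bosons, and jets with momenta comparable to the top mass, require a separate
calculation.

\end{document}
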